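\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\bd{{\partial}}
\def\A{{\cal A}}
\def\N{{\cal N}}
\def\X{{\cal X}}
\def\Ex{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On Ray Shooting for Curved Objects in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ezra and Sharir showed that ray shooting amid $n$ triangles in $\reals^3$ can be done with $O(n^{3/2+\eps})$ storage and preprocessing and $O(n^{1/2+\eps})$ query time. They asked whether similar bounds hold for non-flat objects and for curved rays. We obtain the same bounds for shooting along any semi-algebraic path amid semi-algebraic objects, all of constant complexity, in each of the following settings: (i) the objects are convex or flat, and may intersect freely; (ii) the objects are arbitrary, and the path starts on a surface fixed in advance; (iii) the objects have arbitrary shapes, and their boundaries have $O(n^{5/2})$ triple points. With no hypothesis at all, we get the same query time with $O(n^{2+\eps})$ storage. None of the exponents depends on the degrees or on the number of parameters of the objects or the paths.

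The main new tool attaches $n$ auxiliary curves to any $n$ objects. In a polynomial partition these curves control the objects that a path can reach first, much as the edges do for triangles.
\end{abstract}

\section{Introduction}

This paper studies ray shooting in three dimensions when both the obstacles and the rays may be curved. The input is a set $\A$ of $n$ compact semi-algebraic sets of constant complexity in $\reals^3$, called \emph{objects}. Examples are ellipsoids, tori, and trimmed patches of algebraic surfaces. We wish to preprocess $\A$ for two kinds of queries.

\begin{description}
\item[(i)]
\emph{Ray shooting along curves.} Given a continuous semi-algebraic path of constant complexity, such as a ray, a parabola, or a spline with $O(1)$ pieces, find the first object that it hits.
\item[(ii)]
\emph{Intersection detection.} Given such a path, return some object that it meets, or report that there is none.
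\end{description}

\paragraph{Background.}
For triangles and straight rays, Pellegrini~\cite{Pel} obtained query time $O(n^{1+\eps}/s^{1/4})$ with storage $s$, by working in the four-dimensional space of lines. Ezra and Sharir~\cite{ES} partitioned $\reals^3$ instead, applying the theorem of Guth~\cite{Guth} to the edges of the triangles. Their main theorem gives $O(n^{1/2+\eps})$ query time with $O(n^{3/2+\eps})$ storage and preprocessing. Their paper ends by asking for similar bounds for non-flat objects, and for shooting along curves.

Agarwal et al.~\cite{AAEKS} made progress on both questions. With $O(n^{3/2+\eps})$ storage, they answer arc queries amid flat objects with a query exponent that depends on the family of arcs. It is $3/5$ for circular arcs, and it tends to $2/3$ for richer families. For segments amid spherical caps their exponent is $27/40$. For general objects described by $t_o$ parameters and queries described by $t_q$ parameters, semi-algebraic range searching gives the exponent
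\[
\Bigl(1-\frac1{t_o}\Bigr)\Bigl(1-\frac1{2(t_q-1)}\Bigr)
\]
with the same storage~\cite{AAEKS}. This is $20/27$ for lines amid ellipsoids, and it approaches $1$ as the shapes get more complicated. The exponent $1/2$ is known for straight rays amid balls, by combining the structures of Mohaban and Sharir~\cite{MoS} and of Sharir and Shaul~\cite{ShSh}. For curved objects in the plane see Chan, Cheng and Zheng~\cite{CCZ}.

\paragraph{Our results.}
We answer both kinds of queries in $O(n^{1/2+\eps})$ time, for any $\eps>0$, with the following expected storage and preprocessing cost.

\begin{center}
\begin{tabular}{llll}
\hline
Objects & Origin of the path & Cost & Theorem \\
\hline
convex or flat & anywhere & $O(n^{3/2+\eps})$ & \ref{thm:convex} \\
arbitrary & on a fixed surface & $O(n^{3/2+\eps})$ & \ref{thm:main} \\
arbitrary, $\chi$ triple points & anywhere & $O(n^{3/2+\eps}+\chi/n^{1-\eps})$ & \ref{thm:sparse} \\
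arbitrary & anywhere & $O(n^{2+\eps})$ & \ref{thm:main} \\
\hline
\end{tabular}
\end{center}

The first row contains the main theorem of~\cite{ES}. The second covers all full lines, and all rays that start outside a box enclosing the scene. The third gives $O(n^{3/2+\eps})$ whenever $\chi=O(n^{5/2})$, in particular for pairwise disjoint objects. The second row extends to $\reals^d$, with the same query time and $O(n^{d/2+\eps})$ storage.

We do not reach $O(n^{3/2+\eps})$ storage for paths that start anywhere in a dense arrangement of curved surfaces. Also, unlike the structures of~\cite{AAEKS}, ours do not count intersections.

The approach of~\cite{ES} recurses, in each cell of the partition, only on the triangles whose edges cross the cell, and treats the others as planes. A curved object may have no edges at all, and a path can graze it anywhere. Our substitute for edges comes from the following observation. In a continuous family of surfaces $g_t=0$, nearby surfaces hide one another, except along the curve $g_t=\dot g_t=0$, where $\dot g_t$ is the derivative in $t$. We show that every sufficiently large finite family of objects behaves in the same way. This yields $n$ \emph{proxy curves}, and we build the partition for them.

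Section~\ref{sec:shoot} presents this construction. Section~\ref{sec:free} deals with arbitrary origins, and Section~\ref{sec:other} gives some applications.

\section{Ray shooting from a fixed surface}
\label{sec:shoot}

\paragraph{Preliminaries.}
The construction is inductive in the dimension, so we work in $\reals^d$. All geometric sets and maps are semi-algebraic. A set has \emph{complexity} at most $b$ if it is a Boolean combination of at most $b$ polynomial inequalities of degree at most $b$. The complexity of a map is that of its graph. We write $Z(f)$ for the zero set of $f$.

As in~\cite{ES}, we use the real RAM in which algebraic operations on inputs of constant complexity take constant time. We use the standard facts of semi-algebraic geometry, with their uniform bounds on complexity~\cite{BPR,vdD}: quantifier elimination, definability of connected components in families, definable choice, stratification, triangulation, Hardt triviality, and finiteness of VC-dimension.

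We also use the partitioning theorem of Guth~\cite{Guth}, in the algorithmic form of Agarwal et al.~\cite{AAEZ}. Given $D\ge1$ and a multiset of $n$ sets in $\reals^d$, each of dimension at most $k$ and complexity at most $b$, it provides a nonzero polynomial $f$ of degree at most $D$ with the following property. Each of the $O(D^d)$ \emph{cells}, the components of $\reals^d\setminus Z(f)$, meets $O(n/D^{d-k})$ of the sets. A one-dimensional set of complexity at most $b$ meets $O(D)$ cells~\cite{BB}. The implied constants depend only on $d$ and $b$. For constant $D$, the polynomial is found in $O(n)$ expected time.

A set \emph{crosses} a region if it meets the region but does not contain it. The following form of the cutting lemma is convenient for our recurrences.

\begin{lemma} \label{lem:batch}
Fix $k\ge0$, $b$, and $\eps,\theta>0$. Given $n$ sets of complexity at most $b$ in $\reals^k$, with $n$ sufficiently large, we can compute the following in $O(n)$ expected time: a partition of $\reals^k$ into $O(1)$ connected \emph{pieces} of constant complexity, and, for each piece $\psi$, a partition of the sets crossing $\psi$ into $O(1)$ \emph{batches}. The batches $F$ satisfy
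\[
\sum_{\text{all }F}\Bigl(\frac{|F|}{n}\Bigr)^{(k+1)/2+\eps}\le\theta,
\qquad
\sum_{F\text{ of }\psi}\Bigl(\frac{|F|}{n}\Bigr)^{1/2+\eps}\le\theta
\quad\text{for each $\psi$}.
\]
\end{lemma}

\noindent{\bf Proof.}
We first show that, for any $\theta'>0$, there are pieces $\psi$ and bounded positive integers $r_\psi$ such that at most $n/r_\psi$ sets cross $\psi$ and $\sum_\psi r_\psi^{-k-2\eps}\le\theta'$. For $k=0$ no set crosses the single point, so any large $r_\psi$ works. For $k\ge1$, partition the boundaries of the sets with degree $O(r)$, so that each of the $O(r^k)$ cells is crossed by at most $n/r$ sets. The cells contribute $O(r^{-2\eps})\le\theta'/2$ when $r$ is large. Decompose $Z(f)$ into a bounded number $M$ of parts, each homeomorphic to some $\reals^j$ with $j<k$, and apply induction in each part with $\theta'/(2M)$.

Now split the sets crossing $\psi$ into $r_\psi$ batches of size at most $2n/r_\psi^2$. The two sums are $O(\theta')$ and $O(r_\psi^{-2\eps})$, and both tend to $0$ with $\theta'$.
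$\Box$

\medskip
In this section the objects are closed sets of complexity at most $b_0$. A \emph{probe} is a connected set of dimension at most $1$, and an \emph{anchor} is a set $\Sigma$ of dimension at most $d-1$, both of complexity at most $b_0$. A detection query asks for an object that meets a given probe. We prove the following two statements, for all $b_0$ and $\eps>0$.

\begin{description}
\item[(I$_d$)] For $d\ge2$ and a given anchor $\Sigma$, detection queries with probes that meet $\Sigma$ take $O(n^{1/2+\eps})$ time, with $O(n^{d/2+\eps})$ storage and expected preprocessing.
\item[(II$_d$)] For $d\ge1$, detection queries with arbitrary probes take $O(n^{1/2+\eps})$ time, with $O(n^{(d+1)/2+\eps})$ storage and expected preprocessing.
\end{description}

Statement (II$_1$) follows by sorting and binary search. We derive (I$_d$) from the statements (II$_k$) with $k<d$, and then (II$_d$) from (I$_d$).

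\paragraph{Exposed objects and proxies.}
A \emph{chamber} of complexity $b$ is the image in $\reals^d$ of an open $d$-simplex under a continuous injective map of complexity at most $b$. It is an open set homeomorphic to $\reals^d$. A family $E$ of objects is \emph{exposed} in a chamber $\sigma$ if there is a point $p\in\sigma$ such that, for each $A\in E$, some path in $\sigma$ leads from $p$ to $A$ and avoids all the other objects of $E$. Subfamilies of exposed families are exposed.

A \emph{proxy} is a set $Z(g_1)\cap\cdots\cap Z(g_d)$, where $g_i$ is a polynomial of degree at most $c$ that does not involve $x_i$ and has a unit coefficient vector. The constant $c$ is fixed in Lemma~\ref{lem:stab} and depends only on $d$ and $b_0$. A proxy has dimension at most $d-2$, because a set of larger dimension has a projection along some axis with nonempty interior. Thus proxies in $\reals^3$ are curves.

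\begin{proposition} \label{prop:proxy}
For all $b$, $w$ and $\eta>0$ there is a constant $B$ with the following property. For every family $G$ of $B$ objects we can compute, in constant time, a multiset $P_G$ of $B$ proxies such that
\[
|E_1\cup\cdots\cup E_w|\;\le\;
\bigl|\{Y\in P_G \mid Y \text{ meets } \sigma_1\cup\cdots\cup\sigma_w\}\bigr|+\eta B
\]
whenever $\sigma_1,\ldots,\sigma_w$ are chambers of complexity $b$ and each $E_j\subseteq G$ is exposed in $\sigma_j$.
\end{proposition}

The proof occupies Sections~\ref{sec:chain}--\ref{sec:proxy}. It is essential that the degree $c$ of the proxies does not depend on $b$, $w$ or $\eta$.

\paragraph{The data structure for (I$_d$).}
We fix a large constant $D$, and then a small constant $\theta$ depending on $D$. The bounds $b$ and $w$ in Steps 2 and 3 below depend only on these constants and on $d$, $b_0$, $\eps$, so they are known in advance. Let $B$ be given by Proposition~\ref{prop:proxy} for $b$, $w$ and $\eta=1/D^2$. If $n$ is below a suitable constant we store the objects in a list. Otherwise we proceed as follows.

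\medskip
\noindent\emph{Step 1.} Split $\A$ arbitrarily into \emph{blocks} of $B$ objects, and keep the fewer than $B$ leftover objects in a list. Compute the proxies of all blocks, and a partitioning polynomial $f$ of degree at most $D$ for them. Each cell of $f$ meets $O(n/D^2)$ proxies.

\medskip
\noindent\emph{Step 2.} Triangulate $\reals^d$ compatibly with $Z(f)\cup\Sigma$. That is, identify $\reals^d$, by a homeomorphism, with a union of open simplices of a finite complex, so that $Z(f)\cup\Sigma$ is a union of simplices. Let $b$ bound the number and the complexity of the simplices. The $d$-dimensional simplices are chambers. Each lies in a cell of $f$ and avoids $\Sigma$. We call the other simplices \emph{walls}.

\medskip
\noindent\emph{Step 3.} Identify each $k$-dimensional wall with $\reals^k$, and consider the intersections of the objects with it. Build the structure (II$_k$) for these intersections. (For $k=0$, record one object containing the wall, if any.) Also apply Lemma~\ref{lem:batch} to them, obtaining pieces and batches. Let $w$ bound the number of pairs $(\sigma,\psi)$, where $\sigma$ is a chamber of the triangulation and $\psi\subseteq\bd\sigma$ is a piece.

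\medskip
\noindent\emph{Step 4.} Consider such a pair $(\sigma,\psi)$ and a block $G$. Let $G_\psi$ consist of the objects of $G$ that are disjoint from $\psi$. Since simplices are convex, each $x\in\psi$ has arbitrarily small open neighborhoods whose intersections with $\sigma$ are nonempty and connected. A small enough one avoids the closed set $\bigcup G_\psi$. Hence all points of $\sigma$ near $x$ lie in one component of $\sigma\setminus\bigcup G_\psi$. This component is a locally constant function of $x$, and $\psi$ is connected, so it is the same for all $x\in\psi$. Call it $\Omega$.

Let $E=E(G,\sigma,\psi)$ be an inclusion-minimal subfamily of $G_\psi$ such that $\Omega$ is still a component of $\sigma\setminus\bigcup E$. Then $E$ is exposed in $\sigma$. Indeed, if we delete $A$ from $E$, the component containing $\Omega$ grows, so it meets $A$. It therefore contains a path from any fixed $p\in\Omega$ to $A$.

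For each cell $\tau$ of $f$, let $\N_\tau$ be the union of the families $E(G,\sigma,\psi)$ over all blocks $G$ and all pairs with $\sigma\subseteq\tau$. Summing the inequality of Proposition~\ref{prop:proxy} over the blocks gives
\begin{equation} \label{eq:narrow}
|\N_\tau| \le O(n/D^2)+\eta n = O(n/D^2),
\end{equation}
with a constant that depends only on $d$ and $b_0$.

\medskip
\noindent\emph{Step 5.} Recurse on each family $\N_\tau$ and on each batch. The recursive calls get the original, unclipped objects and the same anchor, so complexities do not grow.

\paragraph{Answering a query.}
Let $\gamma$ be a probe that meets $\Sigma$. An \emph{entry point} is a point of $\gamma\setminus\sigma$ in the closure of $\gamma\cap\sigma$, for some chamber $\sigma$ of the triangulation. Entry points lie on walls. Since $\dim\gamma\le1$, their number is bounded by a constant $b_1$ that depends on $D$ but not on $\theta$.

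We test the leftover objects directly. We query the structure of each wall with each component of the intersection of $\gamma$ with that wall. We then query recursively, with the whole of $\gamma$, in $\N_\tau$ for each cell $\tau$ that $\gamma$ meets, and in the batches of each piece that contains an entry point.

Any object found in this way meets $\gamma$. Conversely, suppose that $\gamma$ meets an object $A$ at a point $z$. We may assume that $A$ belongs to a block $G$, and that $\gamma$ meets no object on a wall, for otherwise the nonrecursive tests succeed. Then $z$ lies in a chamber $\sigma$, inside some cell $\tau$. Follow a path in $\gamma$ from $z$ to $\Sigma$ until it first leaves $\sigma$. This happens at an entry point $x$, in a piece $\psi\subseteq\bd\sigma$, and $x\notin A$.

If $A$ meets $\psi$, then it crosses $\psi$ and belongs to a batch that we visit. Otherwise $A\in G_\psi$, so $z\notin\Omega$. The path back from $x$ to $z$ first runs in $\Omega$ and then leaves it, while staying in $\sigma$. It must therefore meet an object of $E(G,\sigma,\psi)\subseteq\N_\tau$. In both cases a recursive call succeeds.

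\paragraph{Analysis.}
Apart from the wall structures, a node takes $O(n)$ expected time to build. The wall structures need $O(n^{d/2+\eps})$ storage and preprocessing and $O(n^{1/2+\eps})$ query time, since $k\le d-1$. So the storage $S(n)$ and the query time $Q(n)$ satisfy
\[
S(n)\le\sum_{\text{all }i}S(n_i)+O(n^{d/2+\eps}),
\qquad
Q(n)\le\sum_{\text{visited }i}Q(n_i)+O(n^{1/2+\eps}),
\]
where the $n_i$ are the sizes of the recursive subproblems. By (\ref{eq:narrow}) and Lemma~\ref{lem:batch},
\begin{align*}
\sum_{\text{all }i}(n_i/n)^{d/2+\eps} &\le O(D^d\cdot D^{-d-2\eps})+b\theta, \\
\sum_{\text{visited }i}(n_i/n)^{1/2+\eps} &\le O(D\cdot D^{-1-2\eps})+b_1\theta .
\end{align*}
Choosing first $D$ and then $\theta$ makes both sums at most $1/2$. Induction gives $S(n)=O(n^{d/2+\eps})$ and $Q(n)=O(n^{1/2+\eps})$. The expected preprocessing time obeys the recurrence for $S(n)$. This proves (I$_d$).

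To derive (II$_d$), apply Lemma~\ref{lem:batch} with $k=d$ and $\theta=1/2$. Build the structure (I$_d$) on all the objects, with the union of the boundaries of the pieces as the anchor. For each piece record an object containing it, if any, and recurse on its batches. A probe either meets the anchor, and is handled by (I$_d$), or lies in a single piece. In the second case we return the recorded object, or else visit the batches of that piece. The same induction gives the bounds of (II$_d$).

\paragraph{From detection to ray shooting.}
We use a standard randomized reduction; compare~\cite{Chan}. Order the objects at random, build a balanced binary tree on this order, and store a detection structure at each node. Let $\gamma$ be a path with origin $\gamma(0)$, and start with $t=\infty$. By descending the tree, find the earliest object in the order that $\gamma$ meets strictly before time $t$. Replace $t$ by the time at which $\gamma$ first hits this object, and repeat until no object is found. Every nonempty probe used here contains $\gamma(0)$.

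Each object found is hit earlier than all its predecessors in the order. The number of such records is $O(\log n)$ with probability $1-n^{-a}$, for any fixed $a$. Paths of bounded complexity induce only polynomially many weak orderings of the objects by hitting time. Hence, with high probability, the bound holds for all paths simultaneously. All our ray-shooting query bounds are meant in this sense, and the answers are always correct. We conclude:

\begin{theorem} \label{thm:main}
Let $\A$ be a set of $n$ closed semi-algebraic sets of constant complexity in $\reals^d$, where $d\ge2$ is fixed. Let $\Sigma$ be a semi-algebraic set of constant complexity and dimension at most $d-1$, and let $\eps>0$. With $O(n^{d/2+\eps})$ storage and expected preprocessing time, we can shoot along any semi-algebraic path of constant complexity that starts on $\Sigma$ in $O(n^{1/2+\eps})$ time. With $O(n^{(d+1)/2+\eps})$ storage and expected preprocessing time, the same holds for paths that start anywhere.
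\end{theorem}

\subsection{Long chains in semi-algebraic sets}
\label{sec:chain}

We now prove Proposition~\ref{prop:proxy}. The first step passes from a long finite sequence to a continuous motion. We use the separation theorem in the following form (see~\cite[Chapter~4]{Hir}). Let $R\subseteq\reals^m$ be open and homeomorphic to $\reals^m$, and let $M\subset R$ be a connected smooth hypersurface that is closed in $R$. Then $R\setminus M$ has exactly two components, the \emph{sides} of $M$, and a continuous nonzero normal field on $M$ points into the same side everywhere.

Write $y<y'$ if every coordinate of $y$ is strictly smaller than that of $y'$. A \emph{chain} is a sequence $y_1<y_2<\cdots$. An \emph{increasing arc} is a continuous semi-algebraic map on an open interval, all of whose coordinates strictly increase.

\begin{lemma} \label{lem:chain}
If $Y\subseteq\reals^m$ has complexity at most $b$ and contains no increasing arc, then the length of any chain in $Y$ is bounded in terms of $m$ and $b$.
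\end{lemma}

\noindent{\bf Proof.}
We use induction on $m$. For $m=1$ the set $Y$ is finite, of bounded size.

We may assume that $Y$ is closed. Indeed, suppose that its closure contains an increasing arc $y(t)$. Choose semi-algebraically points $y_s(t)\in Y$ within distance $s$ of $y(t)$. There is a bound $N$, independent of $s$, such that at most $N$ points cut the domain into intervals on which $y_s$ is continuous and each of its coordinates is constant or strictly monotone. Fix $2N+2$ values of $t$. For small $s$ their images under $y_s$ form a chain. Two of the values lie in the same interval, and on that interval $y_s$ is an increasing arc in $Y$, a contradiction.

The set $Y$ has empty interior. Split it into boundedly many smooth strata, with the $(m-1)$-dimensional strata open in $Y$. No tangent space contains a vector with all coordinates positive, since a curve in that direction would be increasing. By separating the tangent space from the open positive orthant, we see that each point has a nonzero normal vector $\lambda$ with nonnegative coordinates. Let $Y_i$ be the set of points that have such a normal with $\lambda_i=0$, and put $Y'=\bigcup_iY_i$.

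The projection of $Y_i$ along the $i$th axis contains no increasing arc. Otherwise, a part of that arc would lift to a smooth curve in $Y_i$, lying in one stratum, whose velocity $v$ has $v_k>0$ for all $k\ne i$. This gives $\lambda\cdot v>0$, which is impossible. By induction, chains in $Y'$ have length less than some constant $K_1$.

A linear space of dimension at least two that contains a positive vector also contains a nonzero vector on the boundary of the orthant. So $Y'$ contains all strata of dimension less than $m-1$. Consequently, near each point of $Y\setminus Y'$, the set $Y$ is a smooth hypersurface with a strictly positive normal.

Let $K_2$ bound the number of components of the intersection of $Y$ with an open axis-parallel box. Suppose that $Y$ has a chain of length $K_1(K_2+3)$, and cut it into $K_1$ consecutive runs of equal length. The first and last points of each run are opposite corners of an open box. Points chosen one from each box form a chain, so some box $R$ avoids $Y'$. It contains $K_2+1$ points of the chain, so two of them, $y<y'$, lie on the same component $M$ of $Y\cap R$. Let $R^+$ be the side of $M$ into which the positive normal points. Wherever the segment from $y$ to $y'$ meets $M$, it does so transversally, passing from the other side into $R^+$. This cannot happen at two consecutive intersections, a contradiction.
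$\Box$

\subsection{Stabbing the chambers of an exposed family}
\label{sec:stab}

\begin{lemma} \label{lem:stab}
There is a degree bound $c=c(d,b_0)$ for proxies such that, for all $b$ and $w$, some constant $K$ has the following property. If a family of $K$ objects is exposed in each of at most $w$ chambers $\sigma_j$ of complexity $b$, then a single proxy meets all the $\sigma_j$.
\end{lemma}

\noindent{\bf Proof.}
We find three sets of dimension at most $d-2$, of complexity bounded in terms of $d$ and $b_0$ only, whose union meets every $\sigma_j$. The projection of the union along each axis lies in a hypersurface of $\reals^{d-1}$ of bounded degree, so the union lies in a proxy for a suitable $c$. We pass to subfamilies several times. Each time the size of the subfamily tends to infinity with $K$, at a rate that depends only on $d$ and $w$.

For each object $A$ choose a nonzero square-free polynomial $f_A$, of degree at most $c_0=c_0(d,b_0)$, that vanishes on $\bd A$. Let $Y_A$ consist of the points where $f_A$ and $\nabla f_A$ both vanish, together with the boundary of $\bd A$ relative to $Z(f_A)$. For polynomials $g,h$ of degree at most $c_0$, let $Y(g,h)$ be the set of points of $Z(g)\cap Z(h)$ at which this intersection has local dimension at most $d-2$. All these sets have dimension at most $d-2$ and complexity bounded in terms of $d$ and $b_0$.

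A \emph{sheet} of $g$ in a chamber $\sigma$ is a component of $Z(g)\cap\sigma$ on which $\nabla g$ does not vanish. It is a connected analytic hypersurface, closed in $\sigma$ and open in $Z(g)$. By analyticity:
\begin{quote}
$(*)$ If $h$ vanishes somewhere, but not everywhere, on a sheet of $g$ in $\sigma$, then $Y(g,h)$ meets $\sigma$.
\end{quote}

\noindent\emph{Step 1: singular points and rims.}
Pass to a subfamily in which all the sets $Y_A$ meet the same chambers. One of them is our first set, and we discard the chambers that it meets.

For each remaining $\sigma_j$, let $p_j$ be the point in the definition of exposure. It lies in no object of the family. Let $z_j(A)\in\bd A$ be the first point of $A$ on the path from $p_j$ to $A$. As $Y_A$ avoids $\sigma_j$, the point $z_j(A)$ lies on a sheet $\Delta_j(A)$ of $f_A$, and this sheet is contained in $\bd A$.

\medskip
\noindent\emph{Step 2: crossing sheets.}
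By Ramsey's theorem we may assume that, for each $j$, the sheets $\Delta_j(A)$ are either pairwise intersecting or pairwise disjoint. Fix two objects $A,A'$. If their sheets in $\sigma_j$ intersect, then $f_{A'}$ does not vanish identically on $\Delta_j(A)$. Otherwise we would have $\Delta_j(A)\subseteq\Delta_j(A')\subseteq A'$, whereas $z_j(A)\notin A'$. By $(*)$, our second set $Y(f_A,f_{A'})$ meets all these chambers, and we discard them too. We may assume that some chambers remain.

\medskip
\noindent\emph{Step 3: disjoint sheets give a chain.}
Let $U_j(A)$ be the side of $\Delta_j(A)$ in $\sigma_j$ that does not contain $p_j$. For fixed $j$ these sides are pairwise disjoint. To see this, note that $z_j(A')$ is reached from $p_j$ without meeting $A$, so the connected set $\Delta_j(A')$ lies on the side of $\Delta_j(A)$ containing $p_j$. Thus the connected set $U_j(A)\cup\Delta_j(A)$ avoids $\Delta_j(A')$. It contains $z_j(A)$, which is not in $U_j(A')$, so it avoids $U_j(A')$.

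For each $j$ in turn, we find an axis-parallel flat $H_j$, a coordinate function $\xi_j$, and a component $V_j(A)$ of $U_j(A)\cap H_j$ for each $A$, such that the sets $\xi_j(V_j(A))$ are pairwise disjoint nonempty open intervals. Start with $H_j=\reals^d$ and $V_j(A)=U_j(A)$, and let $\xi_j$ be a coordinate that is not constant on $H_j$. Among any $N^2$ intervals, $N$ are pairwise disjoint or $N$ share a point. Pass to such a subfamily. In the first case we are done. In the second, restrict $H_j$ by fixing $\xi_j$ at the shared value, replace each $V_j(A)$ by a component of its intersection with the new flat, and repeat. At the latest, the intervals are disjoint when $H_j$ is a line.

By repeated use of the Erd\H{o}s--Szekeres theorem, and by negating some of the $\xi_j$, we obtain a sequence of objects along which the intervals move to the right for every $j$. We drop its first and last members, so that all the intervals are bounded.

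\medskip
\noindent\emph{Step 4: a continuous family.}
Let $\X$ be the set of all tuples $(g,(z_j,q_j)_j)$, with $g$ any polynomial of degree at most $c_0$, that satisfy the following conditions for each $j$.
\begin{itemize}
\item The point $z_j$ lies on a sheet $\Delta_j$ of $g$ in $\sigma_j$, and $p_j\notin\Delta_j$.
\item The point $q_j$ lies in $U_j\cap H_j$, where $U_j$ is the side of $\Delta_j$ not containing $p_j$.
\item On the component $V_j$ of $U_j\cap H_j$ containing $q_j$, the function $\xi_j$ has a finite infimum $l_j$ and a finite supremum $r_j$.
\end{itemize}
The image of $\X$ under the map $(l_j,r_j)_j$ has complexity bounded in terms of $d,b_0,b,w$. By Step 3 it contains a long chain. So, if $K$ is large enough, Lemma~\ref{lem:chain} gives an increasing arc in this image. A part of the arc lifts to a smooth semi-algebraic curve $(g_t,(z_j(t),q_j(t))_j)$ in $\X$, defined on an open interval $I$.

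We shrink $I$ so that three more properties hold for each $j$. First, by Hardt triviality, the two sides of $\Delta_j(t)$ sweep out open subsets of $I\times\sigma_j$, and $\Delta_j(t)$ sweeps out a relatively open subset of $\{(t,x)\mid g_t(x)=0\}$. Second, whether $\nabla g_t$ points into $U_j(t)$ does not depend on $t$. Third, the set of signs that $\dot g_t$ takes on $\Delta_j(t)$ does not depend on $t$.

We claim that $\dot g_t$ takes both positive and negative values on $\Delta_j(t)$. Suppose that this fails for some $j$, and omit that index. After negating $g$ and reversing time if necessary, $\nabla g_t$ points out of $U(t)$ and $\dot g_t\ge0$ on $\Delta(t)$. The functions $l$ and $r$ are still strictly monotone, in the same direction.

Let $x\in\Delta(t_0)$, and choose linear coordinates $(u,v)\in\reals^{d-1}\times\reals$ with $\partial g_{t_0}/\partial v>0$ at $x$. Near $(t_0,x)$ the sheets are graphs $v=\phi(t,u)$, the side $U(t)$ is given by $v<\phi(t,u)$, and
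\[
\frac{\partial\phi}{\partial t}=-\frac{\dot g_t}{\partial g_t/\partial v}\le0 .
\]
Hence $x\notin U(t)$ for $t$ slightly larger than $t_0$. Now, for any $x\in\sigma$, the set $\{t\mid x\in U(t)\}$ is open. If one of its components had a left endpoint $t_0\in I$, we would have $x\in\Delta(t_0)$, contrary to what was just shown. Therefore $U(t')\subseteq U(t)$ whenever $t<t'$.

For $t'>t$ close to $t$ we also have $q(t')\in V(t)$, because $V(t)$ is open in $H$. So $V(t')\subseteq V(t)$, which gives $l(t')\ge l(t)$ and $r(t')\le r(t)$. This contradicts the monotonicity of $l$ and $r$, and proves the claim.

Sheets are connected, so $\dot g_t$ vanishes somewhere, but not everywhere, on each $\Delta_j(t)$. Its degree is at most $c_0$. By $(*)$, for any $t\in I$, the set $Y(g_t,\dot g_t)$ meets all the remaining chambers. This is our third set.
$\Box$

\subsection{Choosing the proxies in advance}
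\label{sec:proxy}

Lemma~\ref{lem:stab} chooses a proxy after the chambers are given, whereas our partition is built from the proxies. We reverse the order by combining the minimax theorem with sampling, in the manner of Alon and Kleitman~\cite{AK} and of Moran and Yehudayoff~\cite{MY}.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:proxy}.}
Put $\delta=\eta/4$. The proxies are parametrized by a product $\Lambda$ of spheres, which is compact. A \emph{test} $T$ is a choice of $\sigma_j$ and $E_j$, for $j\le w$, as in the proposition. Put $e_T=|\bigcup_jE_j|/B$.

Exposure is witnessed by finitely many compact paths. So $E_j$ is also exposed in a smaller chamber $\sigma_j'$, the image of a slightly shrunken concentric simplex. Its complexity is at most some $b'=b'(d,b)$, and its closure is a compact subset of $\sigma_j$. Let $\Lambda_T\subseteq\Lambda$ be the set of proxies that meet the closure of $\bigcup_j\sigma_j'$. This set is closed.

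Consider a finite collection of tests and a probability distribution $\pi$ on it. The ranges $\{T\mid Y\in\Lambda_T\}$, for $Y\in\Lambda$, have VC-dimension bounded in terms of $d,c,b,w$. By the sampling theorem of Vapnik and Chervonenkis~\cite{VC}, there is a number $h$, independent of $B$ and $\pi$, and a sample $T_1,\ldots,T_h$ that approximates the $\pi$-measure of every range to within $\delta$. We may also require that the average of the $e_{T_i}$ is within $\delta$ of $\Ex_\pi e_T$.

Classify the objects of $G$ according to which of the $hw$ exposed families of the sample contain them. There are at most $2^{hw}$ classes. Let $K$ be given by Lemma~\ref{lem:stab} for $b'$ and $hw$. A class is exposed in every chamber $\sigma_j'$ whose family contains it. If the class has at least $K$ members, one proxy meets all these chambers, and we assign it to every member. The other objects, at most $K2^{hw}$ in number, get arbitrary proxies. Let $\mu$ be the uniform distribution on the $B$ assigned proxies. If $B\ge K2^{hw}/\delta$, then $\mu(\Lambda_{T_i})\ge e_{T_i}-\delta$ for all $i$, and so
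\[
\Ex_\pi\,\mu(\Lambda_T)\;\ge\;\frac1h\sum_{i=1}^h\mu(\Lambda_{T_i})-\delta\;\ge\;\Ex_\pi\,e_T-3\delta .
\]

A finite collection of tests distinguishes only finitely many types of proxies. The minimax theorem thus gives a single probability measure $\mu$ on $\Lambda$ with
\begin{equation} \label{eq:mu}
\mu(\Lambda_T)\ge e_T-3\delta
\end{equation}
for every test in the collection. The probability measures on $\Lambda$ form a weakly compact set. Each condition (\ref{eq:mu}) is closed, because $\Lambda_T$ is closed. Hence one measure $\mu$ satisfies (\ref{eq:mu}) for all tests.

Finally, the sets of proxies that meet a union of $w$ chambers of complexity $b$ also form a range space of bounded VC-dimension. For $B$ large enough, some sample $P_G$ of $B$ proxies approximates the $\mu$-measure of all these sets to within $\delta$. Together with (\ref{eq:mu}), this gives the required inequality.

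The assertion that $P_G$ satisfies the proposition is a first-order formula of constant size in the parameters of $G$ and $P_G$. So $P_G$ can be computed in constant time by quantifier elimination.
$\Box$

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Ray shooting from an arbitrary point}
\label{sec:free}

We return to compact objects in $\reals^3$ and reduce general queries to (I$_3$). It suffices to treat detection, since the reduction of Section~\ref{sec:shoot} then gives ray shooting. Call a structure on $m$ objects \emph{efficient} if it has $O(m^{3/2+\eps})$ storage and expected preprocessing and $O(m^{1/2+\eps})$ query time.

\subsection{Convex and flat objects}

An object is \emph{flat} if it lies in a plane.

\begin{theorem} \label{thm:convex}
Let $\A$ be a set of $n$ compact semi-algebraic sets of constant complexity in $\reals^3$, each convex or flat, and let $\eps>0$. With $O(n^{3/2+\eps})$ storage and expected preprocessing time, we can shoot along any semi-algebraic path of constant complexity, from any origin, in $O(n^{1/2+\eps})$ time.
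\end{theorem}

\noindent{\bf Proof.}
The idea is to join the probe to an anchor by a vertical segment, going up for some objects and down for the others.

For each object $A$ and each value of $x$ we choose, semi-algebraically, a line $z=\alpha_A(x)y+\beta_A(x)$ in the plane with first coordinate $x$. We call it the \emph{spine}, and require that the vertical segment from any point of $A$ in this plane to the spine lies in $A$. For a convex object take the line through a leftmost and a rightmost point of the cross-section. If the cross-section has only one $y$-value, take a horizontal line that meets it, and if it is empty, take $z=0$. For a flat object take the cross-section of its plane. This needs the plane to be nonvertical, which we arrange by splitting the objects into three families and renaming the axes in each.

Let the anchor consist of a horizontal floor below all the objects and a horizontal ceiling above them. Given a probe $\gamma$, pick $p=(x_0,y_0,z_0)\in\gamma$. Let $\gamma^-$ be $\gamma$ together with the vertical segment from $p$ to the floor. If $p$ lies on or below the spine of $A$, then $\gamma^-$ meets $A$ if and only if $\gamma$ does. Indeed, if the added segment contains a point $q\in A$, then $p$ lies between $q$ and the spine, so $p\in A$. The ceiling is used symmetrically. Thus (I$_3$) gives an efficient \emph{basic structure}. It answers the query for any family on which
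\[
\alpha_A(x_0)y_0+\beta_A(x_0)-z_0
\]
has a known, fixed sign.

We will also need \emph{selection}. Suppose that each object $A$ carries a planar region $R_A$ of constant complexity, and that we want to query an efficient structure only on the objects with $u\in R_A$, where $u$ is part of the query. Apply Lemma~\ref{lem:batch} to the regions, with $k=2$ and $\theta=1/2$. For each piece, build the given structure on the objects whose regions contain the piece, and recurse on its batches. A query visits only the piece containing $u$. By the induction used in Section~\ref{sec:shoot}, the result is again efficient. So selection can be applied twice in succession.

Now represent $A$ by the curve $c_A(x)=(x,\alpha_A(x),\beta_A(x))$ in $(x,\alpha,\beta)$-space, and represent $p$ by the line
\[
p^*=\{(x_0,\alpha,\beta)\mid \alpha y_0+\beta=z_0\}.
\]
Partition the curves by a polynomial $f$ of large constant degree $D$. For each cell, recurse on the $O(n/D^2)$ objects whose curves meet it. A query visits the at most $D+1$ cells that $p^*$ meets.

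For the remaining objects, take a cylindrical algebraic decomposition adapted to $f$, with $x$ as the first variable. It has $O(1)$ parts $\zeta$. Each nonempty cross-section $\zeta_0$ of a part at $x=x_0$ is a point, an arc parametrized by $\alpha$ or by $\beta$, or a connected open planar region. We handle the objects with $c_A(x_0)\in\zeta_0$ as follows.

\begin{description}
\item[(a)] Suppose that $\zeta_0$ is a point, or that $p^*$ avoids $\zeta_0$. Then $\alpha y_0+\beta-z_0$ has a fixed sign on $\zeta_0$. We select the objects with $c_A(x_0)\in\zeta$, which is a condition on $x_0$, and use the basic structure.
\item[(b)] Suppose that $\zeta_0$ is an arc, say parametrized by $\alpha$. It splits into $O(1)$ intervals on which the sign is fixed. For an interval with endpoints $\alpha_1\le\alpha_2$, we select the objects with $c_A(x_0)\in\zeta$ and $\alpha_A(x_0)\ge\alpha_1$, and then those with $\alpha_A(x_0)\le\alpha_2$. These are conditions on the planar points $(x_0,\alpha_1)$ and $(x_0,\alpha_2)$. We then use the basic structure. Open and infinite ends are handled by $O(1)$ variants of this structure.
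\item[(c)] Suppose that $\zeta_0$ is two-dimensional and meets $p^*$. If $\zeta$ lies in a cell of $f$, the recursion covers its objects. Otherwise the whole plane $x=x_0$ lies in $Z(f)$. There are at most $D$ such values $x_0$. We keep one more structure (I$_3$) on all the objects, anchored at the corresponding planes $x=x_0$ of the original space. Since $p$ lies on this anchor, that structure answers the query.
\end{description}

We obtain
\begin{align*}
S(n)&\le O(D^3)\,S(O(n/D^2))+O(n^{3/2+\eps}),\\
Q(n)&\le (D+1)\,Q(O(n/D^2))+O(n^{1/2+\eps}),
\end{align*}
where only the constants in the last terms depend on $D$. For large $D$ the solutions are as stated, and the preprocessing time is bounded like the storage.
$\Box$

\subsection{Objects with few triple points}

Assume that the boundaries of any three objects have finitely many common points. Let $\chi$ be the number of these \emph{triple points}, summed over all triples, so $\chi=O(n^3)$.

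We use a theorem of Agarwal, Ezra and Sharir~\cite{AES}. If the arrangement of $m$ semi-algebraic sets of constant complexity in $\reals^3$ has $X$ vertices, then its vertical decomposition consists of $O(m^\delta(m^2+X))$ prisms of constant complexity, for any $\delta>0$. (They present the proof in general position, and note that this assumption is not needed.) None of our other results relies on this theorem.

\begin{theorem} \label{thm:sparse}
Let $\A$ be a set of $n$ compact semi-algebraic sets of constant complexity in $\reals^3$, with $\chi$ triple points, and let $\eps>0$. With $O(n^{3/2+\eps}+\chi/n^{1-\eps})$ expected storage and preprocessing time, we can shoot along any semi-algebraic path of constant complexity, from any origin, in $O(n^{1/2+\eps})$ time.
\end{theorem}

\noindent{\bf Proof.}
Fix a large integer $L$, and put $r=n^{1/(2L)}$ and $n_i=n/r^i$. Below, $O^*(\cdot)$ hides a factor $n^\delta$, with $\delta>0$ arbitrarily small. We build a hierarchy of cuttings of depth $L$, in the manner of Chazelle~\cite{Cha}. The root is $\reals^3$, and it lists all the objects. Any other node at depth $i$ is an open prism $\Delta$, and it lists the at most $n_i$ objects whose boundaries meet $\Delta$. Let $\chi_\Delta$ count the triple points in $\Delta$.

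To split a node of depth $i<L$, sample each listed object with probability $\Theta(r\log n/n_i)$. Clip the sampled boundaries to $\Delta$, add $\bd\Delta$, and form the vertical decomposition. Its open prisms inside $\Delta$ are the children. By the $\eps$-net theorem, with high probability each child meets at most $n_{i+1}$ boundaries. There are $O^*(r^2)$ vertices that lie on $\bd\Delta$ or on at most two sampled boundaries. Any other vertex is a triple point of three sampled objects. So, after an expected $O(1)$ trials, we get
\[
O^*\bigl(r^2+(r/n_i)^3\chi_\Delta\bigr)=O^*(r^3)
\]
children, all with short enough lists. As the depth is constant, all prisms have constant complexity. Prisms of equal depth are disjoint, so their number $P_i$ at depth $i$ satisfies $P_{i+1}=O^*(r^2P_i+r^{3i+3}\chi/n^3)$. Hence
\[
P_i=O^*\bigl(r^{2i}+r^{3i}\chi/n^3\bigr).
\]

For each child $\Delta'$ of a node $\Delta$ of depth $i$, record an object in the list of $\Delta$ that contains $\Delta'$, if there is one. Also split the list of $\Delta$ into $\lceil r^i\rceil$ groups of size $O(n/r^{2i})$, and build (I$_3$) for each group, with anchor $\bd\Delta'$. This costs $O^*(n^{3/2}/r^{2i})$ per child. Since $r^i\le n^{1/2}$, the total for one level is
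\[
O^*\bigl(P_{i+1}\,n^{3/2}/r^{2i}\bigr)=O^*\bigl(r^3(n^{3/2}+\chi/n)\bigr).
\]
The lists themselves, and the time to compute them and the decompositions, are within this bound up to a factor $r^{O(1)}$.

A probe $\gamma$ descends from the root as long as some child contains it, and we scan the children by brute force. If it enters a child with a recorded object, we return that object. If it reaches a leaf, we test the at most $n^{1/2}$ listed objects. Otherwise it stops at a node $\Delta$ of depth $i<L$, and only the objects listed there can meet it. Choose a child $\Delta'$ whose closure meets $\gamma$. As $\gamma$ is connected and not contained in $\Delta'$, it meets $\bd\Delta'$. The groups of $\Delta'$ then answer the query in time
\[
O^*\bigl(r^i(n/r^{2i})^{1/2}\bigr)=O^*(n^{1/2}).
\]
Taking $L$ large gives the stated bounds for detection.

In the reduction to ray shooting, a node of size $m$ in the binary tree holds a random subset, with at most $\chi(m/n)^3$ triple points in expectation. The $O(n/m)$ nodes of one level thus contribute $O(\chi m/n^{2-\eps})$ to the second term of the cost, so the bounds are preserved.
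$\Box$

\section{Other applications}
\label{sec:other}

\paragraph{Lines amid arbitrary objects.}
Take the boundary of a box enclosing the objects as the anchor. A line that meets an object also meets this anchor. So (I$_3$) detects line--object intersections for arbitrary compact semi-algebraic objects of constant complexity. In particular, we can decide in $O(n^{3/2+\eps})$ expected time which of $n$ lines miss all of $n$ such objects. For convex or flat objects, the structure of Theorem~\ref{thm:convex} does the same for $n$ algebraic arcs of constant degree.

\paragraph{Collision queries.}
Let $C$ be a fixed convex body that translates amid $n$ convex obstacles in $\reals^3$, all semi-algebraic of constant complexity. It touches an obstacle $A$ exactly when its translation vector lies in the Minkowski sum $A+(-C)$, which is again convex and of constant complexity. By Theorem~\ref{thm:convex}, the first collision along a query trajectory of constant complexity can be found in $O(n^{1/2+\eps})$ time, with $O(n^{3/2+\eps})$ storage.

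\section{Conclusion}

We have shown that the bounds of Ezra and Sharir for triangles need neither flat objects nor straight rays. The proxy curves reduce the effect of curvature to a constant factor.

The main remaining question is whether $O(n^{3/2+\eps})$ storage and $O(n^{1/2+\eps})$ query time are possible for arbitrary objects and arbitrary origins. Already for paths of length zero, this asks for a structure with these bounds that decides whether a point lies on one of $n$ algebraic surfaces of constant degree. Our method does not help there, since it relies on surfaces hiding one another from the anchor.

For the same reason, the structure discards objects that a path can meet only after meeting others. It would be interesting to know whether the intersections with curved objects can be counted, or reported, with the same overhead.

\end{document}
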